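# Short proofs of weak–strong uniqueness and existence for varifold solutions of volume-preserving mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poiatti proved existence and weak–strong uniqueness for De Giorgi varifold solutions of volume-preserving mean curvature flow. We give short, self-contained proofs of these theorems. Stability and uniqueness follow from one pointwise inequality for an explicit vector field, and no auxiliary PDE is solved. For existence, a covering argument at fixed time replaces the parabolic theory of Ilmanen and Takasao.

## 1. Previous results and what is new

Hensel and Laux [HL] introduced De Giorgi varifold solutions of mean curvature flow. Poiatti [P] extended them to the volume-preserving flow and proved three theorems: weak–strong uniqueness with a stability estimate, existence of calibrations, and existence of weak solutions as Allen–Cahn limits. I know of no other proof of these theorems at full strength.

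**The known uniqueness proof.** The relative entropy and gradient-flow calibrations come from Fischer, Hensel, Laux and Simon [FHLS]. Laux [L] saw that the Lagrange multiplier is harmless if the extended velocity $B$ is divergence-free on the interface. He obtained $B$ from a Neumann problem and treated BV solutions; see also [KL].

For general varifolds, [P] needs $B$ to be normal as well. It obtains $B$ from a Stokes system, Schauder estimates and an extension theorem. It then derives two coupled inequalities by a long computation that moves between the varifold and the reduced boundary. A variant in the appendix of [P] assumes integrality and uses Brakke's perpendicularity theorem.

**The known existence proof.** Here [P] imports three results from Takasao [Ta]: the multiplier bound, the vanishing of the discrepancy, and integrality. The last two rest on the parabolic monotonicity formula and the arguments of Ilmanen [I] and Tonegawa [To]. The recent paper [LT] also treats the discrepancy by parabolic monotonicity. A different construction of De Giorgi solutions, by minimizing movements, is due to Laux and Poiatti; see the account in [ADMS].

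**What is new.** The theorems are Poiatti's. The simplifications are as follows.

1. The Stokes problem is replaced by the explicit formula (4). The classical solution no longer needs to be connected.
2. The two error functionals are treated as one, and Young's inequality removes the weak velocity and curvature at the outset. What remains is the pointwise Lemma 4. We use no reduced boundary, multiplicity function, or transport equation for the normal.
3. The discrepancy vanishes by the elliptic monotonicity formula and Besicovitch's covering theorem. No density bound on the initial data is needed. The same estimates give integrality by slicing.

Section 3 is the complete proof of uniqueness. It uses only calculus and Gronwall's lemma. Section 4 proves existence. Section 5 proves integrality, which [P] only quotes and which is not part of the definition of a solution. No result of [P], [HL], [L] or [Ta] is assumed.

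## 2. Statements

Let $d\ge2$, and let $\Omega=\mathbb R^d$ or $\Omega=\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

### Weak solutions

Let $(\mu_t)_{t\ge0}$ be a measurable family of finite nonnegative measures in the variables $(x,p)\in\Omega\times\mathbb S^{d-1}$, with $x$-marginals $\omega_t$. Let $\chi\in L^\infty_{w*}(0,\infty;BV(\Omega;\{0,1\}))$, and set $\chi(0)=\chi_0\in BV(\Omega;\{0,1\})$.

The pair $(\mu,\chi)$ is a *De Giorgi solution* if there are a scalar $V$ and a vector $h$ in $L^2(d\omega_t\,dt)$, and $\lambda\in L^2_{\rm loc}([0,\infty))$, such that for a.e. $t,T>0$:

$$\int p\cdot X\,d\mu_t=-\int\chi\operatorname{div}X\,dx,\tag{W1}$$

$$\Big[\int\chi\eta\,dx\Big]_0^T=\int_0^T\!\!\int\chi\,\partial_t\eta\,dx\,dt-\int_0^T\!\!\int V\eta\,d\omega_t\,dt,\tag{W2}$$

$$-\iint h\cdot X\,d\omega_t\,dt=\iint\big[(I-p\otimes p):\nabla X+\lambda\,p\cdot X\big]\,d\mu_t\,dt,\tag{W3}$$

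$$\omega_T(\Omega)+\frac12\int_0^T\!\!\int(V^2+|h|^2)\,d\omega_t\,dt\le\omega_0(\Omega),\tag{W4}$$

$$\int\chi(t)\,dx=\int\chi_0\,dx.\tag{W5}$$

The test functions $X,\eta$ are smooth and compactly supported. This is [P, Definition 3.1]. The mean curvature vector there is $\mathbf H=h+\lambda\bar p$, where $\bar p(x,t)$ is the mean of $p$ in the disintegration of $\mu_t$.

The initial data are understood to satisfy (W1) too, as the proof in [P] also requires. This is automatic for the data in the uniqueness and existence assertions below.

### Classical solutions

Let $\mathscr A(t)$, $0\le t\le T_*$, be bounded open sets with smoothly evolving boundaries $\Sigma(t)$ and indicator functions $\chi_*$. Let $s$ be the signed distance to $\Sigma(t)$, **positive inside**. In a thin tube $\{|s|\le\delta\}$ put
$$n=\nabla s,\qquad v=-\partial_ts.$$
These are the inner normal and the normal velocity at the nearest point of $\Sigma(t)$. Let $\kappa_i$ be the principal curvatures at that point, and let $\kappa=\sum\kappa_i$. The family is a *classical solution* if
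$$v=\kappa-\Lambda(t),\qquad\text{where $\Lambda(t)$ is the mean of $\kappa$ over $\Sigma(t)$.}$$
In particular $\int_\Sigma v=0$. Since $\Delta s=-\sum\kappa_i/(1-s\kappa_i)$, in the tube we have
$$\nabla^2s\;n=0,\qquad n\cdot\nabla v=0,\qquad \Delta s=-\kappa+O(|s|).\tag{1}$$

Fix smooth profiles $\zeta,\theta:\mathbb R\to\mathbb R$ such that:

- $\zeta(0)=1$ and $0\le\zeta(r)\le(1-r^2/\delta^2)_+$;
- $-\theta(r)/r$ lies between two positive constants for $0<|r|\le\delta$, and $\theta'(r)=0$ for $|r|\ge\delta$.

These conditions include the choices in [P]. Set $\xi=\zeta(s)n$ and $\vartheta=\theta(s)$, and define
$$\mathcal E(t)=\int(1-p\cdot\xi)\,d\mu_t+\int|\chi-\chi_*|\,|\vartheta|\,dx.$$
This is the sum of the relative entropy and the bulk error of [P].

**Theorem 1 (stability and weak–strong uniqueness; [P, Theorem 3.12]).** *Every De Giorgi solution satisfies, for a.e. $T\in(0,T_*)$,*
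$$\mathcal E(T)\le\mathcal E(0)\exp\Big(C\int_0^T(1+|\lambda|)\,dt\Big),$$
*where $C$ depends only on $\mathscr A,\zeta,\theta$. If $\chi_0=\chi_*(0)$ and $\mu_0=|\nabla\chi_0|\otimes\delta_n$, then for a.e. $t\in(0,T_*)$*
$$\chi(t)=\chi_*(t)\ \text{ a.e.},\qquad \mu_t=|\nabla\chi_*(t)|\otimes\delta_n .$$

**Theorem 2 (calibrations; [P, Theorem 3.11]).** *Every classical solution has a gradient-flow calibration in the sense of [P, Definition 3.10].*

We recall the defining conditions in the proof.

### The Allen–Cahn limit

Let $\Omega=\mathbb T^d$ and $\alpha\in(0,1)$. Put $W(u)=18u^2(1-u)^2$ and $\phi(u)=\int_0^u\sqrt{2W}$, so that $\phi(1)=1$. Let $u_\varepsilon$, with $C^1$ initial data, solve
$$\varepsilon\partial_tu=\varepsilon\Delta u-\frac{W'(u)}\varepsilon+\lambda_\varepsilon\sqrt{2W(u)},\qquad \lambda_\varepsilon(t)=\varepsilon^{-\alpha}\!\int\big[\phi(u(0))-\phi(u(t))\big]dx.\tag{2}$$
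Define the energy density and the discrepancy by
$$e_\varepsilon=\frac{W(u_\varepsilon)}\varepsilon+\frac\varepsilon2|\nabla u_\varepsilon|^2,\qquad D_\varepsilon=\frac{W(u_\varepsilon)}\varepsilon-\frac\varepsilon2|\nabla u_\varepsilon|^2.$$
Assume that, for a nonconstant $\chi_0\in BV(\Omega;\{0,1\})$,
$$D_\varepsilon(0)\ge0,\qquad u_\varepsilon(0)\to\chi_0\ \text{ in }L^1,\qquad e_\varepsilon(0)\,dx\overset*\rightharpoonup|\nabla\chi_0|.\tag{3}$$
These conditions are part of the well-preparedness assumed in [P].

**Theorem 3 (existence; [P, Theorem 3.5]).** *Along a subsequence, $u_\varepsilon\to\chi$ in $L^1_{\rm loc}$, $\lambda_\varepsilon\rightharpoonup\lambda$ in $L^2_{\rm loc}$, and $e_\varepsilon\,dx\,dt\overset*\rightharpoonup d\omega_t\,dt$. Here $(\mu,\chi)$ is a De Giorgi solution with multiplier $\lambda$ and initial data $\chi_0$, $\mu_0=|\nabla\chi_0|\otimes\delta_{\nabla\chi_0/|\nabla\chi_0|}$. Inequality (W4) holds between any two times $0\le t_1<t_2$. For a.e. $t$, the unoriented varifold of $\mu_t$ is integer rectifiable.*

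## 3. Weak–strong uniqueness

Define
$$B=b\,n,\qquad b=\zeta(s)\,v\,(1+s\kappa),\qquad w=-(\operatorname{div}\xi+\vartheta+\Lambda),\tag{4}$$
with $B=0$ outside the tube. The factor $1+s\kappa$ compensates, to first order, for the change in area of the parallel surfaces.

We have $1-\zeta=O(s^2)$, $\zeta'=O(|s|)$ and $\operatorname{div}\xi=\zeta'+\zeta\Delta s$. Together with (1), this gives in the tube
$$b=v+O(|s|),\qquad \nabla b=\nabla v+v\kappa\,n+O(|s|),\qquad w=v+O(|s|).\tag{5}$$
Hence
$$\begin{aligned}\operatorname{div}B&=n\cdot\nabla b+b\,\Delta s=O(|\vartheta|),\\ \partial_t\vartheta+\operatorname{div}(\vartheta B)&=\theta'(s)(b-v)+\vartheta\operatorname{div}B=O(|\vartheta|).\end{aligned}\tag{6}$$
Both left-hand sides vanish outside the tube.

**Lemma 4.** *For all $(x,t)$ and all unit vectors $p$,*
$$Q:=\tfrac12w^2+\tfrac12|B|^2+(I-p\otimes p):\nabla B-p\cdot\partial_t\xi+(\vartheta+\Lambda)\,p\cdot B\ \le\ C(1-p\cdot\xi).$$

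*Proof.* Put $\sigma=1-p\cdot\xi$. Outside the tube, $\sigma=1$ and $Q$ is bounded. Inside it, put $\tau=p-n$. Then
$$s^2/\delta^2\le1-\zeta\le\sigma,\qquad \tfrac12|\tau|^2=-\tau\cdot n=1-p\cdot n\le2\sigma.$$
So $\tau\cdot n$ and all terms quadratic in $(s,\tau)$ are $O(\sigma)$. In particular $n-(p\cdot n)p=-\tau+O(\sigma)$. By (1) and (5),
$$\begin{aligned}(I-p\otimes p):\nabla B&=b\,\Delta s-b\,\tau\cdot\nabla^2s\,\tau+\big(n-(p\cdot n)p\big)\cdot\nabla b\\&=b\,\zeta\Delta s-\tau\cdot\nabla v+O(\sigma),\\[2pt] -p\cdot\partial_t\xi&=\zeta'v\,p\cdot n+\zeta\,p\cdot\nabla v\\&=b\,\zeta'+\tau\cdot\nabla v+O(\sigma).\end{aligned}$$
The sum of these two expressions is $b\operatorname{div}\xi+O(\sigma)$. Also $p\cdot B=b+O(\sigma)$. Therefore
$$Q=\tfrac12w^2+\tfrac12b^2-bw+O(\sigma)=\tfrac12(w-b)^2+O(\sigma),$$
and $(w-b)^2=O(s^2)$ by (5). ∎

**Proof of Theorem 1.** The masses $\omega_t(\Omega)$ and the volumes $\int\chi$ are essentially bounded. So (W1)–(W3) extend, by cut-off and mollification, to the test functions used below. All time integrals are over $(0,T)$.

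By (W1) and the sign of $\vartheta$,
$$\mathcal E=\omega_t(\Omega)+\int\chi\,(\operatorname{div}\xi+\vartheta)\,dx-\int\chi_*\vartheta\,dx.$$
Since $\vartheta=0$ on $\Sigma$, the last integral has time derivative $\int\chi_*\partial_t\vartheta\,dx$. Taking $\eta=1$ in (W2) and using (W5) gives $\int V\,d\omega_t=0$ for a.e. $t$.

Apply (W4), and (W2) with $\eta=\operatorname{div}\xi+\vartheta=-w-\Lambda$. Rewrite $\int\chi\operatorname{div}\partial_t\xi$ by (W1). This gives
$$[\mathcal E]_0^T\le\iint\Big(Vw-\tfrac12V^2-\tfrac12|h|^2-p\cdot\partial_t\xi\Big)d\mu_t\,dt+\iint(\chi-\chi_*)\,\partial_t\vartheta\,dx\,dt.$$
Now use
$$Vw-\tfrac12V^2\le\tfrac12w^2,\qquad -\tfrac12|h|^2\le\tfrac12|B|^2-h\cdot B,$$
and then (W3) with test field $B$. With $Y=(\vartheta+\Lambda-\lambda)B$, we obtain
$$[\mathcal E]_0^T\le\iint(Q-p\cdot Y)\,d\mu_t\,dt+\iint(\chi-\chi_*)\,\partial_t\vartheta\,dx\,dt.$$

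The flux of $Y$ through $\Sigma$ is $(\Lambda-\lambda)\int_\Sigma v=0$. So (W1) gives $-\int p\cdot Y\,d\mu_t=\int(\chi-\chi_*)\operatorname{div}Y\,dx$. By Lemma 4 and (6),
$$\begin{aligned}[\mathcal E]_0^T&\le\iint Q\,d\mu_t\,dt+\iint(\chi-\chi_*)\big[\partial_t\vartheta+\operatorname{div}(\vartheta B)+(\Lambda-\lambda)\operatorname{div}B\big]dx\,dt\\&\le C\int_0^T(1+|\lambda|)\,\mathcal E\,dt.\end{aligned}$$
Since $\mathcal E$ is essentially bounded, Gronwall's lemma proves the estimate.

For matching initial data, $\mathcal E(0)=0$, so $\mathcal E(t)=0$ for a.e. $t$. Then $\chi=\chi_*$, and $\mu_t$ is concentrated on $\{p\cdot\xi=1\}=\{x\in\Sigma(t),\ p=n\}$. Now (W1) reads $n\,\omega_t=\nabla\chi_*$, so $\omega_t=|\nabla\chi_*|$. ∎

The only regularity used is the continuity of $s$, $\nabla s$, $\nabla^2s$, $v$ and $\nabla v$ on the closed tube. Note that $\nabla\kappa=\nabla v$, and that (W2) enters only through $\partial_t\xi$, $\operatorname{div}\xi$, $\vartheta$ and $\partial_t\vartheta$. So the $C^{2,\alpha}$ class of [P] is covered.

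**Proof of Theorem 2.** Take $\zeta>0$ on $(-\delta,\delta)$, and scale $\theta$ so that $|\theta(r)|\ge\min\{1,|r|/\delta\}$. The calibration is $(\xi,B,\vartheta,-\Lambda)$.

The required regularity, support, sign and length conditions hold by construction. Also $B$ is parallel to $n$, and $-\Lambda$ is the mean of $\operatorname{div}\xi$ over $\Sigma$. By (6), both $\operatorname{div}B$ and $\partial_t\vartheta+B\cdot\nabla\vartheta$ are $O(|\vartheta|)$. The three remaining conditions follow from (5):
$$\begin{aligned}(\partial_t+B\cdot\nabla)|\xi|^2&=2\zeta\zeta'(b-v)=O(s^2),\\ \partial_t\xi+(B\cdot\nabla)\xi+(\nabla B)^{\mathsf T}\xi&=\zeta'(b-v)n+\zeta\nabla(b-v)=v\kappa\,\xi+O(|s|),\\ B\cdot\xi+\operatorname{div}\xi+\Lambda&=\zeta b-w-\vartheta=O(|s|).\qquad∎\end{aligned}$$

## 4. Existence

We drop the index $\varepsilon$ on $u,e,D$ and pass to subsequences freely. Put
$$\psi=\phi(u),\qquad f=\varepsilon\Delta u-W'(u)/\varepsilon,\qquad S=eI-\varepsilon\nabla u\otimes\nabla u.$$
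Differentiation and (2) give
$$\operatorname{tr}S=(d-1)e+D,\qquad \operatorname{div}S=-f\nabla u,\qquad -\varepsilon u_t\nabla u=\operatorname{div}S-\lambda_\varepsilon\nabla\psi.\tag{7}$$
The energy $E_\varepsilon(t)=\int e\,dx+\frac12\varepsilon^\alpha\lambda_\varepsilon^2$ satisfies $E_\varepsilon'=-\int\varepsilon u_t^2\,dx$. So it is bounded by a constant $E_0$.

Steps 1 and 2 are standard; see [I], [Ta] and [BS].

### Step 1. The sign of the discrepancy

By (3), $\varepsilon|\nabla u(0)|\le6|u(0)|\,|1-u(0)|$. So $u(0)$ is constant if it takes the value $0$ or $1$. Since $\chi_0$ is nonconstant, $0<u(0)<1$ for small $\varepsilon$. By comparison, $0<u<1$ at all times.

Write $u=q(r/\varepsilon)$, where $q'=\sqrt{2W(q)}$ and $q(0)=1/2$. Put $z=|\nabla r|^2-1$ and $a=6(1-2u)/\varepsilon$. Equation (2) becomes $r_t=\Delta r+az+\lambda_\varepsilon$, so
$$z_t\le\Delta z+2a\,\nabla r\cdot\nabla z+2(\nabla r\cdot\nabla a)\,z.$$
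The maximum principle preserves $z\le0$, which means $D\ge0$. Consequently
$$\varepsilon|\nabla u|^2\le|\nabla\psi|\le e\le 2W(u)/\varepsilon=\varepsilon|\nabla u|^2+2D.\tag{8}$$

### Step 2. The phase and the multiplier

We have $\int|\nabla\psi|\le E_0$. By Cauchy–Schwarz,
$$\|\psi(t)-\psi(t')\|_{L^1}\le\sqrt2\,E_0|t-t'|^{1/2}.$$
By Arzelà–Ascoli, $\psi\to\chi$ in $C([0,T];L^1)$ for every $T$, and $\chi(t)$ is bounded in $BV$. Since $\int W(u)\le\varepsilon E_0$ and $|u-\psi|\le u(1-u)$, also $u\to\chi$ and $\chi\in\{0,1\}$. The bound $|\int\psi(t)-\int\psi(0)|^2\le2\varepsilon^\alpha E_0$ gives (W5) for every $t$.

The set $\{\chi(t):t\le T\}$ is compact in $L^1$ and contains no constant function. So there are finitely many smooth fields $X_k$ with $\max_k\int\chi(t)\operatorname{div}X_k>2$ for all $t\le T$. For small $\varepsilon$, it follows that $\max_k\int\psi(t)\operatorname{div}X_k>1$. Testing the last identity in (7) with these fields gives
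$$\lambda_\varepsilon^2\le C_T\Big(1+\int\varepsilon u_t^2\,dx\Big).$$
Thus $\lambda_\varepsilon\rightharpoonup\lambda$ in $L^2(0,T)$. Put $J(t)=\int f^2/\varepsilon\,dx$. Since $f=\varepsilon u_t-\lambda_\varepsilon\sqrt{2W(u)}$,
$$\int_0^TJ\,dt\le C_T,\qquad \int|f|\le\sqrt{\varepsilon J},\qquad \int|\operatorname{div}S|\le J+E_0.\tag{9}$$

### Step 3. The discrepancy vanishes

Fix $t>0$, $0<\beta<1/4$ and $\varepsilon<R<1/4$. Let $G=\{\beta\le u\le1-\beta\}$. Estimates (10) and (11) below are familiar from the elliptic theory [HT], [RS], where monotonicity is also used to remove the discrepancy in the limit. We use them directly at positive $\varepsilon$.

*Outside $G$.* Let $g(u)=u$ on $[0,\beta]$ and $g(u)=u-1$ on $[1-\beta,1]$, with $g$ affine in between. Then $|g|\le\beta$, $g'\ge-4\beta$ and $W'g\ge0$. Outside $G$ we have $W'g\ge W$. For $0\le\varphi\in C^1$, (8) and integration by parts give
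$$\int_{\Omega\setminus G}\varphi e\le2\int\varphi\,g(u)(\varepsilon\Delta u-f)\le8\beta\int\varphi e+\int\big(\varphi|f|+\varepsilon|\nabla u||\nabla\varphi|\big).\tag{10}$$

*Inside $G$.* Let $y\in G$, and put $M(\rho)=\int_{B_\rho(y)}e$. Apply the divergence theorem to the field $S(x)(x-y)$ on $B_\rho(y)$. Using $S\le eI$ and (7), we get
$$\rho\,\frac{d}{d\rho}\log\big(\rho^{1-d}M(\rho)\big)\ge\frac1{M(\rho)}\int_{B_\rho(y)}\big(D-\rho\,|\operatorname{div}S|\big).\tag{11}$$

Since $|\nabla r|\le1$, the function $W(u)$ is bounded below on $B_\varepsilon(y)$ in terms of $\beta$. So $\varepsilon^{1-d}M(\varepsilon)\ge c_\beta>0$. Also $M(R)\le E_0$. Hence the logarithm in (11) increases by at most a constant $K=K(\beta,R)>0$ between $\varepsilon$ and $R$.

By the mean value theorem in the variable $\log\rho$, the left side of (11) is at most $K/\log(R/\varepsilon)$ for some $\rho\in(\varepsilon,R)$. For this radius,
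$$\int_{B_\rho(y)}D\le\int_{B_\rho(y)}\Big(R\,|\operatorname{div}S|+\frac{K\,e}{\log(R/\varepsilon)}\Big).$$
By Besicovitch's theorem, a subfamily of these balls covers $G$ with overlap at most $N=N(d)$. Outside $G$, use $D\le e$ and (10) with $\varphi=1$. With (9), this yields
$$\int_\Omega D\le8\beta E_0+\sqrt{\varepsilon J}+NR\,(J+E_0)+\frac{NKE_0}{\log(R/\varepsilon)}.$$
Integrate in time. Let $\varepsilon\to0$, and then $R,\beta\to0$. We conclude that
$$\int_0^T\!\!\int D\,dx\,dt\to0.\tag{12}$$

### Step 4. Passing to the limit

Let $\mu$ be a weak-* limit of $|\nabla\psi|\,dx\,dt\otimes\delta_{\nabla u/|\nabla u|}$, and let $\omega$ be its $(x,t)$-marginal. By (12), all four densities in (8) converge to $\omega$. Hence
$$\iint S:\nabla X\,dx\,dt\to\int(I-p\otimes p):\nabla X\,d\mu.$$

By Helly's theorem, $E_\varepsilon(t)\to E(t)$ for all $t$, where $E$ is nonincreasing and $E(0)=\omega_0(\Omega)$. Since $\varepsilon^\alpha\lambda_\varepsilon^2\to0$ in $L^1(0,T)$, the time marginal of $\mu$ is $E(t)\,dt$. So $\mu=\mu_t\,dt$. After changing $\mu_t$ on a null set of times, $\omega_t(\Omega)=E(t+)$ for every $t>0$. Condition (W1) follows from $\psi\to\chi$.

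For a scalar $\eta$ and a vector $X$, Young's inequality gives
$$-\eta\,\psi_t-\varepsilon u_t\nabla u\cdot X\le\varepsilon u_t^2+\eta^2\,\frac{W(u)}\varepsilon+|X|^2\,\frac\varepsilon2|\nabla u|^2.$$
Thus $(-\psi_t,-\varepsilon u_t\nabla u)$ converges weakly-* to a vector measure $m$ with
$$\int\Phi\cdot dm\le E(t_1)-E(t_2)+\frac12\int|\Phi|^2d\omega$$
for all $\Phi\in C_c(\Omega\times(t_1,t_2);\mathbb R^{1+d})$. By the Riesz theorem, $m=(V,h)\,\omega$, with
$$\frac12\int_{t_1}^{t_2}\!\!\int(V^2+|h|^2)\,d\omega_t\,dt\le E(t_1)-E(t_2).$$
Taking right limits at positive times gives (W4) between any two times.

The first component of $m$ gives $\partial_t\chi=-V\omega$. Since $\chi\in C([0,\infty);L^1)$ and $\chi(0)=\chi_0$, this is (W2).

Finally, (W3) is the limit of the last identity in (7). The multiplier term converges because $\lambda_\varepsilon$ converges weakly, while $\int\psi\operatorname{div}X\,dx$ converges uniformly in $t$. This proves Theorem 3 apart from integrality. ∎

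## 5. Integrality

We use three classical results.

- **Allard's rectifiability theorem** [A1, 5.5]. A $(d-1)$-varifold with bounded first variation is rectifiable if its weight has positive upper $(d-1)$-density almost everywhere.
- **The Calderón–Zygmund estimate** [St, Ch. II]. The operators $\partial_i\partial_j\Delta^{-1}$ map $L^1$ boundedly into weak $L^1$.
- **The interior heat estimate.** If $U$ and $\partial_tU-\Delta U$ are bounded, then $\nabla U$ satisfies an interior $C^{1/2}$ bound in space.

Since $|\lambda_\varepsilon|\le\varepsilon^{-\alpha}$, the last result applies to (2) after parabolic rescaling. For fixed $t>0$ and small $\varepsilon$, it gives
$$\text{the functions }x\mapsto u(\varepsilon x,t)\text{ are uniformly bounded in }C^{1,1/2}.\tag{13}$$

**Choice of a time.** For $\varphi\in C^1(\Omega)$, the derivative
$$\frac d{dt}\int\varphi e=-\int(\varphi f+\varepsilon\nabla u\cdot\nabla\varphi)\,u_t$$
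is bounded in $L^1(0,T)$. Use compactness in $BV(0,T)$ for countably many $\varphi$, together with (12). Along a subsequence, $e(t)\,dx\overset*\rightharpoonup\omega_t$ and $\int D(t)\to0$ for a.e. $t$.

By (W3), $\mu_t$ has bounded first variation for a.e. $t$. By (9) and Fatou's lemma, $\liminf J(t)<\infty$ for a.e. $t$. Fix a time with all these properties, and a further subsequence along which $J(t)$ is bounded.

We may assume that $|\operatorname{div}S|\,dx\overset*\rightharpoonup\nu$, a finite measure, and that $|\nabla\psi|\,dx\otimes\delta_{\nabla u/|\nabla u|}\overset*\rightharpoonup\mu'$. By (8), $\mu'$ also has weight $\omega_t$ and bounded first variation.

**Rectifiability.** Suppose that $y\in G$ and $M(R)<c_\beta R^{d-1}/3$. Integrating (11) gives
$$\int_\varepsilon^R\frac1{M(\rho)}\int_{B_\rho(y)}|\operatorname{div}S|\,dx\,d\rho>1.$$
So $M(\rho)\le R\int_{B_\rho(y)}|\operatorname{div}S|$ for some $\rho$. By Besicovitch's theorem, the set of such $y$ carries energy at most $CR$. By (10), $\Omega\setminus G$ carries energy at most $C\beta+o(1)$.

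The set $O_R=\{y:\omega_t(\overline B_R(y))<c_\beta R^{d-1}/3\}$ is open. On each compact subset of it, $M(R)<c_\beta R^{d-1}/3$ holds for all small $\varepsilon$. Hence $\omega_t(O_R)\le C(R+\beta)$.

A point of density zero lies in $O_R$ for all small $R$. Letting $R\to0$ and then $\beta\to0$ shows that these points are $\omega_t$-null. By Allard's theorem, the unoriented varifolds of $\mu_t$ and $\mu'$ are rectifiable. They have the same weight, so they coincide.

**Blow-up.** At $\omega_t$-a.e. point, taken as the origin, $\omega_t$ has a tangent plane with multiplicity $\Theta\in(0,\infty)$. Take this plane to be $\{x_d=0\}$. By differentiation of measures, we may also assume
$$\nu(\overline B_\rho)=O(\rho^{d-1}),\qquad \int_{\overline B_\rho\times\mathbb S^{d-1}}(1-p_d^2)\,d\mu'=o(\rho^{d-1}).$$
We must show that $\Theta$ is an integer.

Fix $\beta$, write $x=(x',x_d)$, and let $Z=(-2,2)^d$. Replace $u(x)$ by $u(\rho x)$ and $\varepsilon$ by $\varepsilon/\rho$, where $\rho\to0$ sufficiently slowly. This preserves (13). After rescaling, $e\,dx$ converges locally to $\Theta\mathcal H^{d-1}$ restricted to $\{x_d=0\}$, and
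$$\int_Z\big(D+\varepsilon|\nabla'u|^2+|\operatorname{div}S|\big)\to0,\qquad \int_{Z\setminus G}e\le C\beta.\tag{14}$$
The last bound comes from (10), and $C$ does not depend on $\beta$.

**Most vertical lines carry energy close to $\Theta$.** This step uses the idea of Allard's strong constancy lemma [A2]. Take $\varphi\in C_c^\infty(Z)$ equal to $1$ on $[-1,1]^d$. For $i,j<d$ put
$$F(x')=\int\varphi e\,dx_d,\qquad A_{ij}(x')=\int\varphi\,\varepsilon\,\partial_iu\,\partial_ju\,dx_d.$$
Integrating $\operatorname{div}(\varphi S)$ in $x_d$ gives $\nabla F=\operatorname{div}A+\gamma$ on $\mathbb R^{d-1}$. By (14), $A\to0$ in $L^1$ and $\gamma$ is bounded in $L^1$. All supports lie in a fixed cube. Thus
$$F=\Delta^{-1}\operatorname{div}\operatorname{div}A+\Delta^{-1}\operatorname{div}\gamma.$$

The first term tends to zero in distributions, and in measure by the Calderón–Zygmund estimate. The second is the convolution of $\gamma$ with a locally integrable kernel, so it is precompact in $L^1_{\rm loc}$. Since $F\to\Theta\varphi(\cdot,0)$ in distributions, $F\to\Theta$ in measure on $(-1,1)^{d-1}$.

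**Counting layers.** Put
$$D'=D+\frac\varepsilon2|\nabla'u|^2=\frac{W(u)}\varepsilon-\frac\varepsilon2(\partial_du)^2.$$
By Chebyshev's inequality, we can choose $x'_\varepsilon\in(-1,1)^{d-1}$ such that, along the vertical line through $x'_\varepsilon$,
$$\int_{-1}^1e\to\Theta,\qquad \int_{1/2<|x_d|<2}e\to0,\qquad \int_{-2}^2D'\to0,\qquad \int_{[-1,1]\setminus G}e\le C\beta.$$
Since $0\le e-|\partial_d\psi|\le2D'$, we also have $\int_{-1}^1|\partial_d\psi|\to\Theta$.

By (13), a point of $G$ on this line with $|x_d|\le1$ and $\partial_du=0$ would force $\int D'\ge c(\beta)>0$. Likewise, a point of $G$ with $|x_d|=1$ would force $\int_{1/2<|x_d|<2}e\ge c(\beta)$. Neither occurs for small $\varepsilon$.

So $G$ meets the segment $|x_d|\le1$ in finitely many intervals, and on each of them $u$ passes monotonically between $\beta$ and $1-\beta$. Each interval contributes exactly $1-2\phi(\beta)$ to $\int|\partial_d\psi|$. Hence
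$$\operatorname{dist}\big(\Theta,\,(1-2\phi(\beta))\mathbb Z\big)\le C\beta.$$
Letting $\beta\to0$ shows that $\Theta$ is an integer. This completes the proof of Theorem 3. ∎
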